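# Finite-Sample Valid and Efficient Confidence Intervals for Conditional Value-at-Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence interval is constructed for the conditional Value-at-Risk in volatility models with iid innovations of unknown law. Its coverage is at least nominal in finite samples, for every parameter value, initial state and innovation distribution, and remains so conditionally on the most recent shocks. This requires no stationarity, identification, moment or smoothness condition. In regular stationary models the guarantee costs nothing to first order: the length attains a local minimax bound that applies even to intervals that are only asymptotically valid. The interval is then never longer, to first order, than the residual bootstrap intervals of Beutner, Heinemann and Smeekes (2024). It is strictly shorter under Student-$t$ innovations and keeps the root-$n$ rate when the fourth moment is infinite.

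## 1 Introduction

A Value-at-Risk (VaR) reported from a GARCH-type model is an estimate. The conditional VaR is the product of tomorrow's volatility and a quantile of the innovations, and both factors are fitted to a few years of heavy-tailed data. A confidence interval for it should cover with the stated probability at the sample size at hand, and it should be as short as the data allow.

Most available intervals rest on asymptotics. Gao and Song (2008) and Francq and Zakoïan (2015) derive the limit law of the two-step estimator, which combines Gaussian quasi-maximum likelihood with a residual quantile. Christoffersen and Gonçalves (2005) bootstrap this estimator. Beutner, Heinemann and Smeekes (2024), henceforth BHS, prove that a fixed-design residual bootstrap is consistent. Their theorem needs stationarity, an identified interior parameter and a finite fourth moment of the innovations. It gives no guarantee at a fixed sample size: in their simulations with 250 observations, one of the consistent 90% intervals covers about 80% of the time. There are remedies for heavy tails (Hall and Yao, 2003; Spierdijk, 2016) and for boundary parameters (Cavaliere et al., 2022), but these too are asymptotic.

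Finite-sample validity and efficiency have been studied separately. Luger (2012) obtains exact GARCH inference for a specified innovation law. Csáji (2016) permutes residuals to obtain exact distribution-free regions for the GARCH parameter when the initial state is known. Khalaf, Leccadito and Loccisano (2024) project joint confidence regions, which can be exact, onto risk measures. Projection gives simultaneous coverage and is conservative for a single VaR. On the efficiency side, Drost and Klaassen (1997) treat the GARCH parameter, and Linton, Shang and Yan (2012) treat risk measures under moment constraints.

This paper shows that one interval achieves both aims.

- Theorem 1 gives finite-sample coverage, assuming only a correctly specified volatility function and iid innovations.
- Theorem 2 determines the endpoints of the same interval to first order in regular stationary models.
- Theorem 3 shows that this length is locally asymptotically minimax.

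To our knowledge, no earlier interval for the conditional VaR combines these properties.

Several ingredients are borrowed. Regenerating a series from permuted residuals follows Csáji (2016), and maximizing a Monte Carlo test over nuisance parameters follows Dufour (2006). Restricting the nuisance parameter to a preliminary confidence set is due to Berger and Boos (1994). Robins (2004) and Chaudhuri and Zivot (2011) combine that device with an efficient score test in an asymptotic setting. That invariance removes an unknown density without loss of semiparametric efficiency is the theme of Hallin and Werker (2003) and Hallin, Werker and Zhou (2026).

Three further obstacles arise here. First, the target is random, so the relevant direction in the parameter space depends on the data. We compute this direction from a restarted recursion that uses only the last residuals. Second, permutations carry no information about a quantile of the innovations. We therefore combine a permutation pivot with a binomial pivot, constructed so that the two are exactly independent and normal. Third, the permutation law must be controlled at false parameter values. We use a stopped martingale whose permutation law is close to normal for every data set.

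Section 2 introduces the model. Section 3 constructs the interval and states its coverage, and Section 4 establishes its efficiency. Section 5 concludes. Appendix A proves the main results, Appendix B contains the auxiliary lemmas, and Appendix C verifies the assumptions for GARCH-type models.

## 2 Model

The returns follow

$$
\epsilon_t=\sigma_t\eta_t,\qquad \sigma_t=\sigma(\epsilon_{t-1},\dots,\epsilon_1,x_0;\theta_0),\qquad t\ge1. \tag{2.1}
$$

The function $\sigma$ is known, measurable and takes values in $(0,\infty)$. The parameter $\theta_0\in\Theta\subset\mathbb R^r$ is unknown. So is the initial state $x_0\in\mathcal X$, which is usually the presample $(\epsilon_0,\epsilon_{-1},\dots)$. The innovations $\eta_1,\eta_2,\dots$ are iid with distribution function $F$ and are independent of $x_0$. The law $F$ is unrestricted. In particular its scale is free, so $\sigma$ needs no scale parameter.

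**Example 1.** For a known power $\delta>0$, let

$$
\sigma_t^\delta=1+\sum_{i=1}^q\big\{a_i^+(\epsilon_{t-i}^+)^\delta+a_i^-(\epsilon_{t-i}^-)^\delta\big\}+\sum_{j=1}^p b_j\sigma_{t-j}^\delta, \tag{2.2}
$$

where $\epsilon^\pm=\max(\pm\epsilon,0)$. The parameter $\theta$ collects the coefficients, possibly under the restriction $a_i^+=a_i^-$. On $\Theta$ they are nonnegative with $\sum_jb_j<1$. This family contains the GARCH, T-GARCH and GJR-GARCH models. A general intercept is reduced to one by rescaling $\eta_t$. For $\mathcal X$ we take all presamples with $\limsup_j|\epsilon_{-j}|^{1/j}\le1$, so the initial volatility has no upper bound.

We observe $\epsilon_1,\dots,\epsilon_n$. With $\xi_\alpha=F^{-1}(\alpha)=\inf\{y:F(y)\ge\alpha\}$, the conditional VaR at level $\alpha\in(0,1)$ is

$$
VaR_{n,\alpha}=-\xi_\alpha\,\sigma_{n+1}.
$$

A *candidate* is a pair $\tau=(\theta,x)\in\Theta\times\mathcal X$, and $\tau_0=(\theta_0,x_0)$. Its volatilities and residuals are

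$$
\sigma_t(\tau)=\sigma(\epsilon_{t-1},\dots,\epsilon_1,x;\theta),\qquad \eta_t(\tau)=\epsilon_t/\sigma_t(\tau).
$$

Conversely, $\tau$ *generates* returns from any sequence of residuals through (2.1). Fix a default state $\tilde x\in\mathcal X$, equal to zero in Example 1. Write $\sigma_t(\theta)=\sigma_t(\theta,x_0)$ and $\tilde\sigma_t(\theta)=\sigma_t(\theta,\tilde x)$. Let $D_t(\theta)$ and $\tilde D_t(\theta)$ be the gradients of their logarithms in $\theta$, set to zero where they do not exist, and let $D_t=D_t(\theta_0)$.

## 3 Permutation Confidence Intervals for VaR

### 3.1 Construction

To motivate the construction, consider a stationary model and put $\Omega=\mathbb E D_t$. A candidate $\theta$ and a candidate quantile $\xi$ produce an error in the logarithm of the VaR of about

$$
\big\{\log(\xi/\xi_\alpha)+\Omega'(\theta-\theta_0)\big\}+(D_{n+1}-\Omega)'(\theta-\theta_0).
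$$

The number of residuals below $\xi$ detects the first term. Serial dependence in the residuals detects the second. A suitably weighted sum of the two statistics responds only to the error in the VaR.

Fix $\gamma\in(0,1)$ and $n\ge9$. Let $\Phi$ be the standard normal distribution function and set

$$
m=\lfloor n^{2/3}\rfloor,\qquad \nu=\lceil\log n\rceil,\qquad \gamma_n=\frac{\gamma}{3\nu},\qquad z_n=\Phi^{-1}\Big(1-\frac{\gamma-3\gamma_n}{2}\Big).
$$

The central block $I=\{m+1,\dots,n-m\}$ has $N=n-2m$ elements. For a sequence indexed by $I$, define the forward centering

$$
\Pi[y_t]=y_t-\text{mean}\{y_s:s\in I,\ s\ge t\}.
$$

For a function $\psi$, write $\dot\psi(y)=y\psi'(y)$ for its derivative with respect to $\log|y|$. Enumerate the functions

$$
\frac{\mathbf 1_{\{\pm y>0\}}\cos(\omega\log|y|)}{1+\omega^2},\qquad \frac{\mathbf 1_{\{\pm y>0\}}\sin(\omega\log|y|)}{1+\omega^2},\qquad \omega\in\mathbb Q,
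$$

and let $\varphi$ be the vector of the first $\nu$ of them. The entries of $\varphi$, $\dot\varphi$ and $\ddot\varphi$ are bounded by one and are set to zero at $y=0$.

Finally, let $\chi(y)=y^2/(1+y^2)$ and let $\Theta_n$ be a finite subset of $\Theta$. Draw $G\sim N(0,1)$ and $V\sim U(0,1)$ independently of each other and of everything else.

**Algorithm 1** *(Recursive-design permutation interval).* Carry out Steps 1–3 for each candidate $\tau$.

1. *Weights.* This step uses only $\theta$ and the last residuals $e_j=\eta_{n-m+j}(\tau)$, $j=1,\dots,m$.

   (a) With $\hat Q$ their empirical quantile function and $g_n=\alpha(1-\alpha)n^{-1/8}$, put
   $$
   \hat s_0=\sqrt{\alpha(1-\alpha)}\;\frac{\hat Q(\alpha+g_n)-\hat Q(\alpha-g_n)}{2g_n|\hat Q(\alpha)|}.
   $$
   Put $\hat s_0=1$ if this is not a positive real number.

   (b) Let $\hat\mu$ be the empirical mean of $\dot\varphi(e_j)$ and $\hat\Gamma$ the empirical covariance matrix of $\varphi(e_j)$. Put
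   $$
   \hat\iota=\hat\mu'(\hat\Gamma+\mathrm{Id}/\nu)^{-1}\hat\mu,\qquad \hat\beta=\hat\iota^{-1/2}(\hat\Gamma+\mathrm{Id}/\nu)^{-1}\hat\mu,\qquad \hat\psi=\hat\beta'\varphi,
   $$
   with $\hat\beta=0$ if $\hat\iota=0$.

   (c) Let $(\theta,\tilde x)$ generate $m$ artificial returns from $e_1,\dots,e_m$. Let $D_j^\circ$, $j\le m+1$, be $\tilde D_j(\theta)$ evaluated on these returns. Let $\hat\Omega$ and $\hat\Sigma$ be the empirical mean and covariance matrix of $D_j^\circ$ over $m/2<j\le m$. Put
   $$
   \hat d=D_{m+1}^\circ-\hat\Omega,\qquad \hat w=\frac{\hat\Sigma^{-1}\hat d}{(\hat d'\hat\Sigma^{-1}\hat d)^{1/2}},\qquad \hat s_1=\Big(\frac{\hat d'\hat\Sigma^{-1}\hat d}{\hat\iota}\Big)^{1/2}.
   $$
   Put $\hat w=0$ and $\hat s_1=0$ if $\hat\Sigma$ is singular, $\hat d=0$ or $\hat\iota=0$.

2. *Statistics.* For $t\le s$ in $I$, let $\bar\psi_t$ be the mean of $\hat\psi(\eta_u(\tau))$ over $u\in I$, $u\ge t$, and put
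   $$
   X_{t,s}=N^{-1/2}\,\hat w'\big(\tilde D_t(\theta)-\hat\Omega\big)\big\{\hat\psi(\eta_s(\tau))-\bar\psi_t\big\}.
   $$
   Let $v_t$ be the mean of $X_{t,s}^2$ over $s\ge t$. Let $T$ be the largest element of $\{m,\dots,n-m\}$ such that $\sum_{m<t\le T}v_t<1$ and $|X_{t,s}|\le n^{-1/8}$ whenever $m<t\le T$ and $s\ge t$. With $\min\emptyset=0$, define
   $$
   S=\sum_{m<t\le T}X_{t,t}+\Big(1-\sum_{m<t\le T}v_t\Big)^{1/2}G,
   $$
   $$
   A=\min_{\theta_1\in\Theta_n\setminus\{\theta\}}\frac1{\sqrt N}\sum_{t\in I}\tanh\Big(\frac{\log\tilde\sigma_t(\theta)-\log\tilde\sigma_t(\theta_1)}{\|\theta-\theta_1\|}\Big)\,\Pi[\chi(\eta_t(\tau))].
   $$

3. *Permutation.* For a permutation $\pi$ of $I$, keep $\epsilon_1,\dots,\epsilon_m$ and let $\tau$ generate the returns in $I$ from the residuals $\eta_{\pi(t)}(\tau)$. Repeat Step 2 on these returns, with the same weights and a new draw of $G$, to obtain $S^\pi$ and $A^\pi$. Let $\hat p(\tau)$ be the fraction of permutations with $A^\pi\le A$. Let $\Psi_\tau$ be the distribution function of $S^\pi$ for uniformly random $\pi$, given the data. Put $Z_1(\tau)=\Phi^{-1}(\Psi_\tau(S))$.

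4. *Quantile.* With $\mathcal B$ the binomial$(N,\alpha)$ distribution function, put
   $$
   Z_0(k)=\Phi^{-1}\big((1-V)\mathcal B(k-1)+V\mathcal B(k)\big),\qquad k=0,\dots,N.
   $$

5. *Acceptance.* Accept $(\tau,k)$ if all of the following hold:

   (a) $\#\{s\le n-m:|\eta_s(\tau)|\le|\eta_t(\tau)|\}>\gamma_n(n-m)/\nu$ for every $t\le\nu$;

   (b) $\hat p(\tau)>\gamma_n$;

   (c) $Z_0(k)^2+Z_1(\tau)^2\le2\log(1/\gamma_n)$;

   (d) $|\hat s_0Z_0(k)+\hat s_1Z_1(\tau)|\le z_n(\hat s_0^2+\hat s_1^2)^{1/2}$.

6. *Interval.* Let $\eta_{(1)}(\tau)\le\dots\le\eta_{(N)}(\tau)$ be the ordered residuals in $I$, with $\eta_{(0)}=-\infty$ and $\eta_{(N+1)}=\infty$. Let $\mathcal C_n$ be the smallest interval that contains
   $$
   \big[-\sigma_{n+1}(\tau)\eta_{(k+1)}(\tau),\ -\sigma_{n+1}(\tau)\eta_{(k)}(\tau)\big] \tag{3.1}
   $$
   for every accepted $(\tau,k)$.

Condition 5(d) is the main test. Conditions 5(a)–(c) spend a vanishing share of the error probability on excluding extreme initial states, distant parameters and extreme values of $k$. Step 1(b) is a penalized score estimator of the type studied by Cox (1985).

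### 3.2 Coverage

**Theorem 1** *(Finite-sample coverage).* In model (2.1), for every $n\ge9$, $\alpha,\gamma\in(0,1)$, $\theta_0\in\Theta$ and $F$,

$$
\mathbb P\big[VaR_{n,\alpha}\in\mathcal C_n\ \big|\ x_0,\eta_{n-m+1},\dots,\eta_n\big]\ge1-\gamma\qquad\text{almost surely.}
$$

The theorem covers explosive and non-invertible models, boundary and unidentified parameters, innovations without moments or density, and arbitrarily small $\alpha$.

**Remark 1.** Conditioning on the whole sample would remove all sampling variation; see Beutner, Heinemann and Smeekes (2021). Theorem 1 conditions on the last $m$ shocks, which in stationary GARCH models determine the target up to a negligible error. Fernandes, Henriques and Mendes (2026) use the same conditioning for asymptotic inference on expectiles.

**Remark 2.** Step 3 may use $B$ independent random permutations. Take $\hat p=(1+\#\{A^\pi\le A\})/(B+1)$, and replace $\Psi_\tau(S)$ by $(\#\{S^\pi<S\}+V_1)/(B+1)$ with a further uniform variable $V_1$. Theorem 1 then holds for every $B$, by the same proof. The results on length concern the complete permutation law.

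**Remark 3.** Finite-sample validity is not compatible with short intervals for every risk measure. Moving mass $\varepsilon$ of $F$ far to the left changes the law of the sample by at most $n\varepsilon$ in total variation, while making the Expected Shortfall arbitrarily large. A valid interval for the Expected Shortfall is therefore unbounded with probability at least $1-\gamma$, as in Bahadur and Savage (1956).

## 4 Efficiency

### 4.1 Length of the Interval

From now on $\alpha$, $\gamma$, $\theta_0$ and $F$ are fixed as $n\to\infty$. Let $\mathcal T_n$ be the set of candidates that satisfy 5(a). The following assumptions are used only for the length.

**Assumption 1** (Parameter space). $\Theta$ is compact and convex with nonempty interior, and $\sigma$ is three times continuously differentiable in $\theta$. The grid $\Theta_n$ has $O(n^{r/2})$ points and comes within $n^{-1/2}$ of every point of $\Theta$.

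**Assumption 2** (Stationarity). $\{(\epsilon_t,\eta_t)\}_{t\in\mathbb Z}$ is a strictly stationary and ergodic solution of the model, and $x_0=(\epsilon_0,\epsilon_{-1},\dots)$.

**Assumption 3** (Innovations). $\mathbb E\big|\log|\eta_t|\big|<\infty$ and $\xi_\alpha<0$. In a neighborhood of $\xi_\alpha$, $F$ has a positive, Hölder continuous density $f$.

**Assumption 4** (Initial conditions).

(i) Uniformly in $m<t\le n+1$, $\tau=(\theta,x)\in\mathcal T_n$ and $\theta_1\in\Theta$,
$$
\Big|\log\frac{\sigma_t(\tau)}{\sigma_t(\theta)}\Big|+\Big|\log\frac{\tilde\sigma_t(\theta_1)}{\sigma_t(\theta_1)}\Big|+\big\|\tilde D_t(\theta_1)-D_t(\theta_1)\big\|=O_p(n^{-2}).
$$

(ii) For some $c>0$, uniformly in $m/2<j\le m+1$ and $\tau\in\mathcal T_n$, we have $D_j^\circ-D_{n-m+j}(\theta)=O_p(n^{-c})$.

**Assumption 5** (Identification). For $\theta\ne\theta_0$, the ratio $\sigma_t(\theta)/\sigma_t$ is not almost surely constant. The matrix $\Sigma=\mathrm{Var}(D_t)$ is positive definite.

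**Assumption 6** (Derivatives). There is a stationary sequence $U_t\ge1$, measurable with respect to the returns before time $t$, with $\mathbb EU_t^4<\infty$. For $k=1,2,3$, the $k$-th derivative of $\log\sigma_t(\theta)$ has norm at most $U_t^k$ on a neighborhood of $\theta_0$ in $\Theta$. Moreover, for some $c>0$,
$$
\mathbb E\big\|D_t-\mathbb E[D_t\mid\eta_{t-1},\dots,\eta_{t-L}]\big\|^2=O(L^{-c}).
$$

Assumption 5 is the usual identifiability and non-degeneracy condition, written for a model whose scale has been moved into $F$. Francq and Zakoïan (2004) and Hamadeh and Zakoïan (2011) give conditions for it in GARCH-type models. The next result verifies Assumptions 4 and 6.

**Proposition 1.** In Example 1, suppose that Assumptions 1–3 hold and that $\mathbb E|\epsilon_t|^s<\infty$ for some $s>0$. Then Assumption 4 holds. Assumption 6 holds if all coordinates of $\theta_0$ are positive, and also if $\mathbb E|\epsilon_t|^{4\delta}<\infty$.

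A strictly stationary GARCH process has a small moment whenever $\eta_t$ has one (Berkes, Horváth and Kokoszka, 2003, Lemma 2.3). Thus even Cauchy innovations are allowed.

If $F$ has a density $f$ that is locally absolutely continuous away from zero, its score and Fisher information for scale are

$$
\ell(y)=-1-y\,f'(y)/f(y),\qquad \iota=\mathbb E\,\ell(\eta_t)^2\in(0,\infty].
$$

Otherwise put $\iota=\infty$. With $1/\infty=0$ and $z=\Phi^{-1}(1-\gamma/2)$, define

$$
\lambda=|\xi_\alpha|f(\xi_\alpha),\qquad s_0^2=\frac{\alpha(1-\alpha)}{\lambda^2},\qquad d_n=D_{n+1}-\Omega,\qquad s_n^2=s_0^2+\frac{d_n'\Sigma^{-1}d_n}{\iota}. \tag{4.1}
$$

**Theorem 2** *(Length).*

(i) Under Assumptions 1–4, $\sup_{v\in\mathcal C_n}|v/VaR_{n,\alpha}-1|\to0$ in probability, where $\sup\emptyset=0$.

(ii) Under Assumptions 1–6, $\mathcal C_n$ is nonempty with probability tending to one. There are standard normal variables $Z_n^*$ such that its endpoints are
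$$
VaR_{n,\alpha}\Big\{1+\frac{s_n(Z_n^*\pm z)}{\sqrt n}+o_p(n^{-1/2})\Big\}.
$$
In particular, the coverage probability tends to $1-\gamma$.

Part (i) shows that the interval shrinks to the target even when $\theta_0$ is not identified, for instance when there is no ARCH effect.

### 4.2 A Lower Bound

Let $u\in\mathbb R^r$, and let $g$ be an infinitely differentiable function with compactly supported derivative and $\mathbb Eg(\eta_t)=0$. The local alternative $\mathbb P_{n,u,g}$ leaves the law of $x_0$ unchanged and has parameter $\theta_0+u/\sqrt n$. Its innovations are $e^{-\Omega'u/\sqrt n}$ times iid variables with density $f\,(1+g/\sqrt n)$. For large $n$ this is a member of model (2.1), with its own conditional VaR.

**Theorem 3** *(Local asymptotic minimax bound).* Suppose that Assumptions 1–6 hold, that $\theta_0$ is interior to $\Theta$ and that $\iota<\infty$. Let $\mathcal C_n'$ be any intervals, possibly randomized, whose coverage probability has limit inferior at least $1-\gamma$ under every sequence $\mathbb P_{n,u,g}$. Put

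$$
\Lambda_n=\frac{\sqrt n\ \mathrm{length}(\mathcal C_n')}{2z\,s_n\,VaR_{n,\alpha}},
$$

where the denominator is evaluated at $(\theta_0,F)$. Then

$$
\sup_{u,g}\ \limsup_{n\to\infty}\ \mathbb E_{n,u,g}\big[2\Phi(z\Lambda_n)-1\big]\ \ge\ 2\Phi(z)-1. \tag{4.2}
$$

Consequently $\sup_{u,g}\limsup_n\mathbb E_{n,u,g}\Lambda_n\ge1$, and there is no $c<1$ with $\Lambda_n\le c+o_p(1)$ under $(\theta_0,F)$.

For $\mathcal C_n'=\mathcal C_n$, we have $\Lambda_n\to1$ in probability under every $\mathbb P_{n,u,g}$, so (4.2) holds with equality.

### 4.3 Comparison with Other Intervals

Suppose that $\mathbb E\eta_t^4<\infty$, and let $\kappa=\mathbb E\eta_t^4/(\mathbb E\eta_t^2)^2$. Parametrize the model of BHS by a log-scale and $\theta$, so that the gradient of the log-volatility is $(1,D_t')'$. Substituting this gradient into their variance formula shows that their intervals have the first-order length in Theorem 2 with $s_n^2$ replaced by

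$$
s_0^2+\frac{\kappa-1}{4}\,d_n'\Sigma^{-1}d_n .
$$

If $\iota<\infty$, integration by parts gives $\mathrm{Cov}(\eta_t^2,\ell(\eta_t))=2\mathbb E\eta_t^2$. The Cauchy–Schwarz inequality then yields $1/\iota\le(\kappa-1)/4$. Hence $\mathcal C_n$ is never longer to first order. The two coefficients compare as follows.

| Innovations | Normal | $t_8$ | $t_6$ | $t_5$ | $t_4$ | Cauchy |
|---|---|---|---|---|---|---|
| Bootstrap: $(\kappa-1)/4$ | 0.5 | 0.875 | 1.25 | 2 | $\infty$ | undefined |
| $\mathcal C_n$: $1/\iota$ | 0.5 | 0.6875 | 0.75 | 0.8 | 0.875 | 2 |

Projecting an efficient joint confidence ellipsoid for $(\xi_\alpha,\theta_0)$ would replace $z$ by the square root of a $\chi^2_{r+1}$ quantile. For GARCH(1,1) and $\gamma=0.1$ this is $2.50$ instead of $1.645$, which gives an interval 52% longer than $\mathcal C_n$.

## 5 Concluding Remarks

With iid innovations, finite-sample coverage for the conditional VaR can be guaranteed over the whole model at no first-order cost in length at regular points.

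The result has limits. Coverage relies on a correct volatility function and iid innovations. The length has not been analyzed for nonstationary processes or for $\alpha\to0$, and at unidentified points only shrinkage is proved. The interval requires a search over candidates, which is three-dimensional for GARCH(1,1). The tuning sequences were chosen to keep the proofs short, and no simulation evidence is offered on the length in moderate samples. Theorem 1 leaves room for better choices, since its proof allows any block length, any statistic $A$, and any weights computed from $\theta$ and the last residuals.

## A Proofs of Main Results

**Proof of Theorem 1.** Write $\eta_t=F^{-1}(\zeta_t)$ with iid uniform variables $\zeta_t$ independent of $x_0$. Let $\mathcal H$ be generated by $x_0$ and $\zeta_{n-m+1},\dots,\zeta_n$. For $m\le t\le n-m$, let $\mathcal G_t$ be generated by $\mathcal H$, by $\zeta_1,\dots,\zeta_t$, and by the order statistics of $\{\zeta_s:s\in I\}$.

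Put $K=\#\{t\in I:\zeta_t\le\alpha\}$. Since $\eta_t(\tau_0)=\eta_t$ and $F^{-1}$ is nondecreasing,

$$
\eta_{(K)}(\tau_0)\le\xi_\alpha\le\eta_{(K+1)}(\tau_0).
$$

So $\mathcal C_n$ covers whenever $(\tau_0,K)$ is accepted. We bound the probability that each condition of Step 5 fails, given $\mathcal H$.

By exchangeability of $\eta_1,\dots,\eta_{n-m}$, each of the $\nu$ inequalities in 5(a) fails with probability at most $\gamma_n/\nu$.

At $\tau_0$ the weights of Step 1 are $\mathcal H$-measurable. Given $\mathcal G_m$, the innovations in $I$ are a uniformly random arrangement of known values, and the observed returns in $I$ are generated from this arrangement by $\tau_0$. The conditional law of $(A,S)$ is therefore the permutation law of Step 3. Hence 5(b) fails with probability at most $\gamma_n$.

The function $\Psi_{\tau_0}$ is a finite mixture of nondegenerate normal distribution functions, so it is continuous. Thus $Z_1(\tau_0)$ is standard normal given $\mathcal G_m$ and $V$. The variable $Z_0(K)$ is determined by $\mathcal G_m$ and $V$. It is standard normal given $\mathcal H$, because $K$ is binomial. So $Z_0(K)$ and $Z_1(\tau_0)$ are independent standard normal variables given $\mathcal H$.

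It follows that 5(c) fails with probability $\gamma_n$. It also follows that, with the weights taken at $\tau_0$,

$$
Z_n^*=\frac{\hat s_0Z_0(K)+\hat s_1Z_1(\tau_0)}{(\hat s_0^2+\hat s_1^2)^{1/2}} \tag{A.1}
$$

is standard normal given $\mathcal H$. So 5(d) fails with probability $\gamma-3\gamma_n$. The four bounds add up to $\gamma$. $\square$

**Notation.** Below, $C$ and $c$ are positive constants that may change between occurrences. Outer probability is used where needed. Put

$$
h_t(\tau)=\log\frac{\sigma_t(\tau)}{\sigma_t},\qquad h_t(\theta)=\log\frac{\sigma_t(\theta)}{\sigma_t},\qquad Y_t=D_t-\Omega,\qquad \Delta=\theta-\theta_0,
$$

$$
\delta_n=n^{-1/2}\log n,\qquad \mathcal N_n=\{\tau\in\mathcal T_n:\|\Delta\|\le\delta_n\}.
$$

Let $\Theta_0$ be the closed set of $\theta$ for which $h_t(\theta)$ is almost surely constant.

We write $X\approx X'$ if $X-X'=O_p(n^{-c})$ for some $c>0$, uniformly in $\tau\in\mathcal N_n$ and in any other index present. This relation is preserved under multiplication by a factor that is uniformly $O_p(\log^Cn)$.

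**Proof of Theorem 2.** (i) Fix $\varepsilon>0$. By Lemma 4(i), with probability tending to one every accepted $\theta$ is within $\varepsilon$ of $\Theta_0$. On $\Theta_0$ the function $h_t$ does not depend on $t$. By continuity, this holds almost surely at all points of $\Theta_0$ at once.

Let $\omega_t(\varepsilon)$ be the modulus of continuity of $h_t$ on $\Theta$. By Assumption 4(i), uniformly over accepted $\tau$ and $t\in I$,

$$
\Big|\log\frac{\sigma_{n+1}(\tau)\eta_t(\tau)}{\sigma_{n+1}\eta_t}\Big|\le\omega_t(\varepsilon)+\omega_{n+1}(\varepsilon)+o_p(1).
$$

The sequence $\omega_t(\varepsilon)$ is stationary and tends to zero with $\varepsilon$. Given $\varepsilon_1>0$, Markov's inequality allows us to choose $\varepsilon$ so that, for large $n$ and with probability at least $1-\varepsilon_1$, the right side is below $\varepsilon_1$ for all but a fraction $\varepsilon_1$ of the $t\in I$.

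Condition 5(c) forces $k/N\to\alpha$. So the endpoints of (3.1), divided by $-\sigma_{n+1}$, lie between the empirical $(\alpha\pm2\varepsilon_1)$-quantiles of the true innovations, up to factors $e^{\pm\varepsilon_1}$. Since $F$ is strictly increasing near $\xi_\alpha$, the claim follows.

(ii) By Lemma 4(ii), with probability tending to one every $\tau$ that satisfies 5(a) and 5(b) lies in $\mathcal N_n$. Let $(\tau,k)$ satisfy 5(a)–(c), and let $v=-\sigma_{n+1}(\tau)\xi$ belong to (3.1). Lemma 3 and (B.1) give

$$
\sqrt N\log\frac{v}{VaR_{n,\alpha}}=\sqrt N\log\frac{\xi}{\xi_\alpha}+\sqrt N\,h_{n+1}(\tau)\approx W_0-s_0Z_0(k)+\sqrt N\,d_n'\Delta .
$$

Lemmas 5 and 6 give $\hat s_1Z_1(\tau)\approx W_1-\sqrt N\,d_n'\Delta$. Here $W_0$ and $W_1$ do not depend on $(\tau,k)$. Using $\hat s_0\approx s_0$ from Lemma 2, we eliminate $\Delta$ and obtain

$$
\sqrt N\log\frac{v}{VaR_{n,\alpha}}\approx W_0+W_1-\big\{\hat s_0Z_0(k)+\hat s_1Z_1(\tau)\big\}. \tag{A.2}
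$$

Lemma 2 also gives $(\hat s_0^2+\hat s_1^2)^{1/2}=s_n+o_p(1)$ uniformly on $\mathcal N_n$. Note that $s_0\le s_n=O_p(1)$.

The pair $(\tau_0,K)$ satisfies 5(a)–(c) with probability at least $1-3\gamma_n$. Applying (A.2) to this pair and to $v=VaR_{n,\alpha}$ yields $W_0+W_1=s_nZ_n^*+o_p(1)$, with $Z_n^*$ from (A.1). By 5(d), the left side of (A.2) therefore lies between $s_n(Z_n^*-z)-o_p(1)$ and $s_n(Z_n^*+z)+o_p(1)$ for all $v\in\mathcal C_n$.

Both bounds are attained with $\tau=\tau_0$. Indeed, $\hat s_1Z_1(\tau_0)=O_p(1)$ and $\hat s_0\to s_0>0$. By (B.2), the values $Z_0(k)$ fill every bounded interval with vanishing gaps. So there are values of $k$ that satisfy 5(c) and 5(d) and bring the braces in (A.2) within $o_p(1)$ of either $zs_n$ or $-zs_n$. Exponentiating and using $N/n\to1$ completes the proof. $\square$

**Proof of Theorem 3.** Fix $g$ with $\mathbb Eg(\eta_t)^2=1$ and $a_g:=\mathbb E[g(\eta_t)\mathbf 1_{\{\eta_t\le\xi_\alpha\}}]/\lambda>0$. Then $a_g\le s_0$. We can bring $a_g$ arbitrarily close to $s_0$ by approximating the standardized indicator of $(-\infty,\xi_\alpha]$ in $L^2(F)$. For $\vartheta=(u',w)'\in\mathbb R^{r+1}$, write $\mathbb P_{n,\vartheta}=\mathbb P_{n,u,wg}$. Where this is undefined, put $\mathbb P_{n,\vartheta}=\mathbb P_{n,0}$.

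*Step 1: local asymptotic normality.* We use the following standard expansion (Swensen, 1985, Lemma 1; see also Drost, Klaassen and Werker, 1997). Let a family of densities $p_y$ be differentiable in quadratic mean at $y=0$, with score $\varsigma$ and information $\mathcal J$. Under the null, let the $\eta_t$ be iid with density $p_0$. Under the alternative, let them have conditional densities $p_{y_{nt}}$ with predictable $y_{nt}$. If under the null $\max_t\|y_{nt}\|=o_p(1)$ and $\sum_t\mathbb E\|y_{nt}\|^2=O(1)$, then the log-likelihood ratio equals

$$
\sum_ty_{nt}'\varsigma(\eta_t)-\tfrac12\sum_ty_{nt}'\mathcal Jy_{nt}+o_p(1).
$$

Take $p_y(e)=e^{-y_1}f(e\,e^{-y_1})\{1+y_2g(e\,e^{-y_1})\}$, the law of $\exp(y_1)$ times a variable with density $f(1+y_2g)$. Since $\iota<\infty$ and $g$ is bounded, this family is differentiable in quadratic mean with score $(\ell,g)'$. Under $\mathbb P_{n,\vartheta}$, the variable $\epsilon_t/\sigma_t(\theta_0)$ has conditional density $p_{y_{nt}}$, where

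$$
y_{nt}=\big(h_t(\theta_0+u/\sqrt n)-\Omega'u/\sqrt n,\ w/\sqrt n\big)'=n^{-1/2}(Y_t'u,\ w)'+O(U_t^2/n).
$$

Because $\mathbb EY_t=0$, the log-likelihood ratio is $\vartheta'\Xi_n-\frac12\vartheta'\mathcal I\vartheta+o_p(1)$, with

$$
\Xi_n=\frac1{\sqrt n}\sum_{t=1}^n\begin{pmatrix}Y_t\,\ell(\eta_t)\\ g(\eta_t)\end{pmatrix},\qquad \mathcal I=\begin{pmatrix}\iota\Sigma&0\\0&1\end{pmatrix}.
$$

The martingale central limit theorem gives $\Xi_n\to N(0,\mathcal I)$ in distribution. Hence $\mathbb P_{n,\vartheta}$ and $\mathbb P_{n,0}$ are mutually contiguous.

*Step 2: the target.* The $\alpha$-quantile of the density $f(1+wg/\sqrt n)$ is $\xi_\alpha\{1+a_gw/\sqrt n+o(n^{-1/2})\}$. So the conditional VaR under $\mathbb P_{n,\vartheta}$, denoted by $VaR(\vartheta)$, satisfies

$$
\sqrt n\,\{VaR(\vartheta)/VaR(0)-1\}=l_n'\vartheta+o_p(1),\qquad l_n=(d_n',a_g)'. \tag{A.3}
$$

By contiguity, this also holds under $\mathbb P_{n,\vartheta}$. Moreover $l_n'\mathcal I^{-1}l_n\ge(a_g/s_0)^2s_n^2$.

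*Step 3: a Bayes bound.* Include $x_0$ and any randomization in the data. Give $\vartheta$ the prior $\pi=N(0,M\mathcal I^{-1})$, and let $Q_n$ be the joint law of $\vartheta$ and the data. Fix $\varepsilon>0$. By (A.3), the coverage assumption and Fatou's lemma, there are data-dependent intervals $J_n$ of length $2s_n(z\Lambda_n+\varepsilon)$ such that

$$
\liminf_nQ_n(l_n'\vartheta\in J_n)\ge1-\gamma.
$$

Let $\tilde Q_n$ have density $\exp(\vartheta'\Xi_n-\frac12\vartheta'\mathcal I\vartheta)$ with respect to $\pi\otimes\mathbb P_{n,0}$. On the event $\{\|\Xi_n\|\le b\}$ this density is bounded uniformly in $\vartheta$. For each $\vartheta$, contiguity makes the true likelihood ratios uniformly integrable and the singular parts negligible. By Step 1 and dominated convergence, the total variation distance between $Q_n$ and $\tilde Q_n$ on this event tends to zero. Contiguity and dominated convergence also give $\limsup_nQ_n(\|\Xi_n\|>b)\to0$ as $b\to\infty$.

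Under $\tilde Q_n$ and given the data, $\vartheta$ is normal with covariance $\frac{M}{M+1}\mathcal I^{-1}$. So $l_n'\vartheta$ is conditionally normal with standard deviation at least $\varpi s_n$, where $\varpi=(a_g/s_0)\sqrt{M/(M+1)}$. Its conditional probability of falling in $J_n$ is at most $2\Phi((z\Lambda_n+\varepsilon)/\varpi)-1$. Therefore

$$
1-\gamma\le\liminf_n\int\mathbb E_{n,\vartheta}\Big[2\Phi\Big(\frac{z\Lambda_n+\varepsilon}{\varpi}\Big)-1\Big]\pi(d\vartheta).
$$

As $\varepsilon\to0$ and $\varpi\to1$, the function in brackets tends to $2\Phi(z\Lambda_n)-1$ uniformly in $\Lambda_n\in[0,\infty]$. The reverse Fatou lemma now gives (4.2).

The function $\Lambda\mapsto2\Phi(z\Lambda)-1$ is concave and strictly increasing on $[0,\infty)$. The two consequences thus follow from Jensen's inequality and from contiguity. The statement on $\mathcal C_n$ follows from Theorems 1 and 2 and contiguity. $\square$

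## B Auxiliary Results and Proofs

Assumptions 1–6 are in force unless stated otherwise. We use three classical inequalities.

- *Hoeffding–Azuma.* If $N$ martingale differences lie in predictable intervals of length one, their sum is at most $-y\sqrt N$ with probability at most $e^{-2y^2}$.
- *Freedman (1975).* If martingale differences are bounded by one and their conditional variances add up to at most $v$, their sum exceeds $y$ in absolute value with probability at most $2\exp\{-y^2/(2v+2y)\}$.
- *Hardy.* For every sequence, $\sum_{t\in I}\|\Pi[y_t]\|^2\le9\sum_{t\in I}\|y_t\|^2$.

For any bounded function $\psi$, the variables $\Pi[\psi(\eta_t)]$ are martingale differences with respect to the filtration $\mathcal G_t$ of Appendix A. The returns before time $t$ are $\mathcal G_{t-1}$-measurable.

Let $H_t$ be the Hessian of $\log\sigma_t(\theta)$ at $\theta_0$. By Taylor's formula and Assumptions 4(i) and 6, the following bounds hold with probability tending to one, for all $\tau\in\mathcal N_n$ and $m<t\le n+1$:

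$$
\begin{aligned}
&|h_t(\tau)|\le C\delta_nU_t, &&|h_t(\tau)-D_t'\Delta|\le C\delta_n^2U_t^2,\\
&\|\tilde D_t(\theta)-D_t\|\le C\delta_nU_t^2,\qquad &&\|\tilde D_t(\theta)-D_t-H_t\Delta\|\le C\delta_n^2U_t^3.
\end{aligned} \tag{B.1}
$$

Since $\max_{t\le n+1}U_t=O_p(n^{1/4})$, we have $\max_{m<t\le n+1}|h_t(\tau)|=O_p(n^{-1/4}\log n)$. Recall also that $\eta_t(\tau)=\eta_te^{-h_t(\tau)}$.

### B.1 Non-permutation Lemmas

**Lemma 1.** Let $y_t$ be an entry of $Y_t$ or of $Y_tY_t'-\Sigma$. Then $\mathbb E\max_{j\le l}\big|\sum_{t=1}^jy_t\big|\le Cl^{1-c}$.

*Proof.* Replace $D_t$ by its conditional expectation given the preceding $L$ innovations, and recenter. By Assumption 6 this changes $y_t$ by at most $CL^{-c}$ in $L^1$, and it produces an $L$-dependent sequence with bounded variance. Hence

$$
\mathbb E\Big|\sum_{t=1}^jy_t\Big|\le CjL^{-c}+C\sqrt{jL}.
$$

Taking $L=\lceil\sqrt j\rceil$ gives the bound $Cj^{1-c}$. Now cut $\{1,\dots,l\}$ into blocks of length $\lceil l^{1/4}\rceil$. The maximum is at most the sum of the absolute block sums plus $\lceil l^{1/4}\rceil\max_{t\le l}|y_t|$. Since $\mathbb E\max_{t\le l}|y_t|\le C\sqrt l$, the claim follows. $\square$

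Put $\mu=\mathbb E\dot\varphi(\eta_t)$ and $\Gamma=\mathrm{Var}\,\varphi(\eta_t)$, and define

$$
\iota_n=\mu'(\Gamma+\mathrm{Id}/\nu)^{-1}\mu,\qquad \beta=\iota_n^{-1/2}(\Gamma+\mathrm{Id}/\nu)^{-1}\mu .
$$

When $\iota_n>0$ we have $\mu'\beta=\sqrt{\iota_n}$ and $\beta'\Gamma\beta+\|\beta\|^2/\nu=1$.

**Lemma 2.** We have $\iota_n\uparrow\iota>0$. Moreover,

$$
\hat\Omega\approx\Omega,\quad\hat\Sigma\approx\Sigma,\quad\hat d\approx d_n,\quad\hat\iota\approx\iota_n,\quad\hat\beta\approx\beta,\quad\hat s_0\approx s_0.
$$

*Proof.* The first claim is a form of the variational characterization of Fisher information (Huber, 1981). Since $\iota_n=\max_y\{2y'\mu-y'\Gamma y-\|y\|^2/\nu\}$, the sequence increases to

$$
\iota_*=\sup_\psi\big\{2\,\mathbb E\dot\psi(\eta_t)-\mathrm{Var}\,\psi(\eta_t)\big\}.
$$

Here $\psi$ ranges over the span of the basis functions. This span is dense in $L^2(F)$, by uniqueness of Fourier transforms and because $F$ has no atom at zero. For $\psi(y)=\sin(\omega\log|y|)$ with small $\omega>0$ we have $\mathbb E\dot\psi\ne0$, so $\iota_*>0$.

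If $\iota<\infty$, integration by parts in $\log|y|$ gives $\mathbb E\dot\psi=\mathbb E[\psi\ell]$ and $\mathbb E\ell=0$. Density of the span then gives $\iota_*=\iota$.

Conversely, let $\iota_*<\infty$. Then $|\mathbb E\dot\psi|^2\le\iota_*\mathbb E\psi^2$, so $\mathbb E\dot\psi=\mathbb E[\psi\ell_*]$ for some $\ell_*\in L^2(F)$. Restrict $F$ to one half-line, and let $P$ be its image under $y\mapsto\log|y|$. Comparing Fourier transforms shows that the distributional derivative of $P$ is the finite measure $-\ell_*P$. So $P$ has a density, and this density is in turn absolutely continuous with logarithmic derivative $-\ell_*$. Hence $\iota<\infty$. Thus $\iota_*=\iota$ in all cases.

The claims on $\hat\Omega$, $\hat\Sigma$ and $\hat d$ follow from Assumption 4(ii), the bound $\|D_t(\theta)-D_t\|\le\delta_nU_t^2$ and Lemma 1.

Replacing the residuals $e_j$ by the true innovations changes each entry of $\hat\mu$ and $\hat\Gamma$ by $O_p(n^{-1/4}\log n)$. What remains consists of averages of $m$ bounded iid variables. So $\hat\mu\approx\mu$ and $\hat\Gamma\approx\Gamma$. The regularized inverses have norm at most $\nu$, which gives the claims on $\hat\iota$ and $\hat\beta$.

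The same replacement shows that $\hat Q-F^{-1}=O_p(n^{-1/4}\log n)$ uniformly near $\alpha$. This error remains polynomially small after division by $g_n$. Hölder continuity of $f$ then gives $\hat s_0\approx s_0$. $\square$

**Lemma 3.** Put $W_0=(K-N\alpha)/(\lambda\sqrt N)$. Uniformly over $k$ with $Z_0(k)^2\le2\log(1/\gamma_n)$ and over $\xi\in[\eta_{(k)}(\tau),\eta_{(k+1)}(\tau)]$,

$$
\sqrt N\log(\xi/\xi_\alpha)\approx W_0-s_0Z_0(k)-\sqrt N\,\Omega'\Delta .
$$

*Proof.* Within distance one of $\{y:y^2\le2\log(1/\gamma_n)\}$, the normal density is at least $c\gamma_n^2$. The Berry–Esseen theorem therefore gives, for the stated values of $k$,

$$
Z_0(k)\approx\frac{k-N\alpha}{\sqrt{N\alpha(1-\alpha)}}. \tag{B.2}
$$

Let $K(\tau,u)=\#\{t\in I:\eta_t(\tau)\le\xi_\alpha e^u\}$. We claim that, uniformly in $|u|\le n^{-1/2}\log^2n$,

$$
N^{-1/2}\{K(\tau,u)-K\}\approx-\lambda\sqrt N\,(u+\Omega'\Delta). \tag{B.3}
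$$

Round $(u,\Delta)$ to a point $(u^\circ,\Delta^\circ)$ of a grid with mesh $1/n$. Define the predictable variables

$$
y_t^\pm=\big(u^\circ+D_t'\Delta^\circ\pm n^{-3/5}U_t\big)\mathbf 1_{\{U_t\le n^{1/3}\}}.
$$

With probability tending to one, all $U_t$ are at most $n^{1/3}$ and (B.1) gives $y_t^-\le u+h_t(\tau)\le y_t^+$. Then $K(\tau,u)$ lies between the two counts $\#\{t\in I:\eta_t\le\xi_\alpha\exp(y_t^\pm)\}$.

For either sign, consider the variables

$$
\mathbf 1_{\{\eta_t\le\xi_\alpha\exp(y_t^\pm)\}}-\mathbf 1_{\{\eta_t\le\xi_\alpha\}}-\big\{F(\xi_\alpha\exp(y_t^\pm))-\alpha\big\}.
$$

They are martingale differences in the natural filtration and are bounded by one. For large $n$ their conditional variances are at most $C|y_t^\pm|\le n^{-1/7}$. By Freedman's inequality, their sum exceeds $n^{9/20}$ in absolute value with probability at most $2\exp(-n^c)$. The grid has polynomially many points, so these sums are negligible in (B.3).

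If $\varkappa\in(0,1]$ is the Hölder exponent of $f$, then $F(\xi_\alpha e^y)-\alpha=-\lambda y+O(|y|^{1+\varkappa})$. We sum this expansion at $y=y_t^\pm$, use $|y_t^\pm|\le CU_tn^{-1/2}\log^2n$, and apply Lemma 1. This proves (B.3).

Put $u_*=(K-k)/(N\lambda)-\Omega'\Delta$, which is $O_p(\delta_n)$. For a small enough $c$, (B.3) shows that with probability tending to one

$$
K(\tau,u_*+n^{-1/2-c})<k\qquad\text{and}\qquad K(\tau,u_*-n^{-1/2-c})>k+1
$$

for all $(\tau,k)$ under consideration. Hence $|\log(\xi/\xi_\alpha)-u_*|\le n^{-1/2-c}$, and (B.2) completes the proof. $\square$

### B.2 Permutation Lemmas

**Lemma 4.** With probability tending to one, every $\tau$ that satisfies 5(a) and 5(b) has

(i) $\mathrm{dist}(\theta,\Theta_0)<\varepsilon$, for any fixed $\varepsilon>0$, under Assumptions 1–4;

(ii) $\|\theta-\theta_0\|\le\delta_n$, under Assumptions 1–6.

*Proof.* Fix the data and $\tau$, and let $\pi$ be uniformly random. In each sum that defines $A^\pi$, the tanh factor at time $t$ depends only on $\pi(s)$, $s<t$. The other factor is a centered draw from the remaining values of $\chi$. The Hoeffding–Azuma inequality shows that the fraction of permutations with $A^\pi\le-y$ is at most $|\Theta_n|e^{-2y^2}$. Hence

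$$
\text{5(b) implies } A\ge-C\sqrt{\log n}. \tag{B.4}
$$

Let $\theta_n\in\Theta_n$ be nearest to $\theta_0$. For $\tau\in\mathcal T_n$ with $\|\Delta\|>\delta_n$, we have $\|\theta-\theta_n\|\ge\delta_n/2$. Assumption 4(i) then gives, uniformly,

$$
A\le\frac1{\sqrt N}\sum_{t\in I}a_t\,\Pi[\chi(\eta_te^{-h_t(\theta)})]+o_p(1),\qquad a_t=\tanh\Big(\frac{h_t(\theta)-h_t(\theta_n)}{\|\theta-\theta_n\|}\Big). \tag{B.5}
$$

We use the following consequence of the uniform ergodic theorem. Let $a_t(y)$ and $b_t(y)$ be jointly stationary and ergodic, and continuous in $y$ on a compact set. Suppose that $|a_t|\le1$ and $\mathbb E\sup_y|b_t(y)|<\infty$. Then, uniformly in $y$ and in probability,

$$
\frac1N\sum_{t\in I}a_t(y)\,\Pi[b_t(y)]\to\mathrm{Cov}\big(a_t(y),b_t(y)\big). \tag{B.6}
$$

Indeed, as its number of terms grows, a forward mean of $b_t$ converges to $\mathbb Eb_t$ in expected supremum norm. So the forward means may be replaced by $\mathbb Eb_t$.

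(i) Apply (B.6) with $\mathrm{dist}(\theta,\Theta_0)\ge\varepsilon$, treating $\theta_n$ as a free variable within $\varepsilon/2$ of $\theta_0$. At $\theta_n=\theta_0$ the limit is

$$
\mathrm{Cov}\big(\tanh(h_t(\theta)/\|\Delta\|),\ \bar\chi(h_t(\theta))\big),\qquad \bar\chi(y)=\mathbb E\chi(\eta_te^{-y}).
$$

The first function of $h_t(\theta)$ is strictly increasing, the second is strictly decreasing, and $h_t(\theta)$ is not constant. So the covariance is negative. By continuity and compactness, it is at most $-c$ for all such $\theta$ and all $\theta_n$ close to $\theta_0$. Thus $A\le-c\sqrt N$ uniformly, with probability tending to one. By (B.4), condition 5(b) fails.

(ii) Now $\Theta_0=\{\theta_0\}$. By (i), it suffices to consider $\delta_n<\|\Delta\|\le\varepsilon$ for a small fixed $\varepsilon$. Put $u=\Delta/\|\Delta\|$ and $\bar u=(\theta-\theta_n)/\|\theta-\theta_n\|$, so that $\|u-\bar u\|\le2/\log n$. We have $\chi(\eta_te^{-h_t(\theta)})=\chi(\eta_t)+\|\Delta\|\,b_t$, and

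$$
b_t=-\int_0^1\dot\chi\big(\eta_te^{-h_t(\theta_0+s\Delta)}\big)\,u'D_t(\theta_0+s\Delta)\,ds,\qquad a_t=\tanh\int_0^1\bar u'D_t\big(\theta_n+s(\theta-\theta_n)\big)\,ds.
$$

Apply (B.6) with the free variables $(\theta,\theta_n,u,\bar u)$. At $(\theta_0,\theta_0,u,u)$ the limit is

$$
-\mathbb E\dot\chi(\eta_t)\ \mathrm{Cov}\big(\tanh(u'D_t),\,u'D_t\big).
$$

This is negative for every unit vector $u$, because $\Sigma$ is positive definite. For small $\varepsilon$, continuity and compactness give $N^{-1}\sum_ta_t\Pi[b_t]\le-c$ uniformly, with probability tending to one.

It remains to bound $N^{-1/2}\sum_ta_t\Pi[\chi(\eta_t)]$. For fixed $\theta$ this is a sum of martingale differences with respect to $\mathcal G_t$. On the region considered, $a_t$ is Lipschitz in $\theta$ with constant $4U_t/\delta_n$. The Hoeffding–Azuma inequality on a net of mesh $n^{-2}$ shows that the sum is $O_p(\sqrt{\log n})$ uniformly.

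So (B.5) gives $A\le O_p(\sqrt{\log n})-c\log n$ on the region, and 5(b) fails by (B.4). $\square$

The next lemma needs no assumption. Completing the conditional variance to one is a standard device in martingale central limit theory; see Bolthausen (1982).

**Lemma 5.** For every data set and every $\tau$, we have $\sup_y|\Psi_\tau(y)-\Phi(y)|\le Cn^{-1/32}$ with an absolute constant $C$. Hence $Z_1(\tau)\approx S$ whenever 5(c) holds.

*Proof.* Let $\pi$ be uniformly random and consider the quantities of Step 2 on the permuted sample. The variables $X_{t,t}\mathbf 1_{\{t\le T\}}$ are martingale differences bounded by $\varepsilon=n^{-1/8}$, because $\{t\le T\}$ depends only on $\pi(s)$, $s<t$. Let $M_t$ be their partial sums. Let $V_t<1$ be the predictable partial sums of their conditional variances $v_t\mathbf 1_{\{t\le T\}}$.

For a smooth bounded function $g$ with $|g'''|\le L$, put $g_v(y)=\mathbb Eg(y+\sqrt{1-v}\,G)$. The function $g_{V_{t-1}}$ is the convolution of $g_{V_t}$ with a centered normal law of variance $V_t-V_{t-1}$. This law has the same first two moments as the conditional law of $M_t-M_{t-1}$. A third-order Taylor expansion gives

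$$
\big|\mathbb E\big[g_{V_t}(M_t)-g_{V_{t-1}}(M_{t-1})\ \big|\ \pi(s),\,s<t\big]\big|\le L\varepsilon\,(V_t-V_{t-1}).
$$

Summing over $t$ yields $|\mathbb Eg(S^\pi)-\mathbb Eg(G)|\le L\varepsilon$. Smoothing an indicator over a width $b$ requires $L=Cb^{-3}$. This gives $\sup|\Psi_\tau-\Phi|\le C(b+\varepsilon b^{-3})$, and we take $b=\varepsilon^{1/4}$.

Finally, $|\Phi(Z_1(\tau))-\Phi(S)|\le Cn^{-1/32}$. The lower bound on the normal density used for (B.2) gives the last claim. $\square$

**Lemma 6.** There is a variable $W_1$, not depending on $\tau$, such that $\hat s_1S\approx W_1-\sqrt N\,d_n'\Delta$.

*Proof. Step 1: the partial sums.* For $m\le j\le n-m$, define the matrices

$$
R_j(\tau)=\frac1{\sqrt N}\sum_{m<t\le j}\big(\tilde D_t(\theta)-\hat\Omega\big)\Pi[\varphi(\eta_t(\tau))]',\qquad R_j=\frac1{\sqrt N}\sum_{m<t\le j}Y_t\,\Pi[\varphi(\eta_t)]'.
$$

Then $\sum_{m<t\le j}X_{t,t}=\hat w'R_j(\tau)\hat\beta$. We show that

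$$
R_j(\tau)\approx R_j-\frac{j-m}{N}\,\Sigma\,\sqrt N\Delta\,\mu'. \tag{B.7}
$$

Put $E_{1t}=\tilde D_t(\theta)-\hat\Omega-Y_t$ and $E_{2t}=\varphi(\eta_t(\tau))-\varphi(\eta_t)$. By (B.1), entry by entry,

$$
E_{1t}=(\Omega-\hat\Omega)+H_t\Delta+O(\delta_n^2U_t^3),\qquad E_{2t}=-\dot\varphi(\eta_t)D_t'\Delta+O(\delta_n^2U_t^2).
$$

By (B.1) and Lemma 2, we also have $N^{-1}\sum_t\|E_{1t}\|^2\approx0$ and $\sum_t\|E_{2t}\|^2=O_p(\log^3n)$. The difference $R_j(\tau)-R_j$ consists of three terms.

The first is $N^{-1/2}\sum_tE_{1t}\Pi[\varphi(\eta_t)]'$. The entries of $\Pi[\varphi(\eta_t)]$, and their products with entries of $H_t$, are square-integrable martingale differences with respect to $\mathcal G_t$. By Doob's inequality their partial sums are uniformly $O_p(\sqrt{N\nu})$. These sums are multiplied by $\Omega-\hat\Omega\approx0$ or by $\Delta\approx0$. The remainder contributes $O_p(\sqrt{N\nu}\,\delta_n^2)$. So this term is $\approx0$.

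The second is $N^{-1/2}\sum_tE_{1t}\Pi[E_{2t}]'$. It is $\approx0$ by the Cauchy–Schwarz and Hardy inequalities.

The third is $N^{-1/2}\sum_tY_t\Pi[E_{2t}]'$. The same two inequalities remove the remainder in $E_{2t}$, which leaves

$$
-\frac1N\sum_{m<t\le j}Y_t\,\sqrt N\Delta'\,\Pi\big[Y_t\mu'+D_t(\dot\varphi(\eta_t)-\mu)'\big].
$$

Here we used that $\Pi$ annihilates the constant $\Omega\mu'$.

A forward mean of $l$ terms of the expression in brackets has $L^2$ norm at most $C\nu l^{-c}$. For $Y_t\mu'$ this follows from Lemma 1 by interpolation between $L^1$ and $L^4$. The other summand is a martingale difference in the natural filtration. By the Cauchy–Schwarz inequality, the forward means therefore contribute $\approx0$.

Products of entries of $Y_t$, $D_t$ and $\dot\varphi(\eta_t)-\mu$ are square-integrable martingale differences. They contribute $\approx0$ by Doob's inequality. Lemma 1, applied to $Y_tY_t'$, now gives (B.7).

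*Step 2: the stopping time.* By Lemma 2, with probability tending to one $\hat\Sigma$ is invertible and $\hat\iota>0$ throughout $\mathcal N_n$. Consider first the candidates with $\hat d\ne0$. For these, $\hat w'\hat\Sigma\hat w=1$ and $\|\hat w\|=O_p(1)$. Hence $\max_{t,s}|X_{t,s}|=O_p(\nu n^{-1/4})$, and the bound $n^{-1/8}$ is inactive with probability tending to one.

Let $\Gamma_t(\tau)$ be the empirical covariance matrix of $\varphi(\eta_s(\tau))$ over $s\in I$, $s\ge t$. Then

$$
v_t=N^{-1}\{\hat w'(Y_t+E_{1t})\}^2\,\hat\beta'\Gamma_t(\tau)\hat\beta.
$$

By (B.1), $\Gamma_t(\tau)\approx\Gamma_t(\tau_0)$. If $\Gamma_t(\tau_0)$ involves $l$ terms, its $L^2$ distance from $\Gamma$ is at most $C\nu l^{-1/2}$. The Cauchy–Schwarz inequality and Lemmas 1 and 2 give

$$
\sum_{m<t\le j}v_t\approx\frac{j-m}{N}\,\beta'\Gamma\beta .
$$

If $T<n-m$, the left side is at least one at $j=T+1$. Since $\beta'\Gamma\beta\le1$, we conclude that $(T-m)/N\approx1$ and $\sum_{m<t\le T}v_t\approx\beta'\Gamma\beta$. Doob's inequality over the last $n^{1-c}$ indices, for a small enough $c$, gives $R_T\approx R_{n-m}$.

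*Step 3: conclusion.* By (B.7), Step 2 and $\mu'\beta=\sqrt{\iota_n}$,

$$
S\approx\hat w'R_{n-m}\beta+(1-\beta'\Gamma\beta)^{1/2}G-\sqrt{\iota_n}\ \hat w'\Sigma\,\sqrt N\Delta .
$$

By Lemma 2, $\hat s_1\hat w\approx\iota_n^{-1/2}\Sigma^{-1}d_n$ and $\hat s_1\approx\iota_n^{-1/2}(d_n'\Sigma^{-1}d_n)^{1/2}$. Multiplying by $\hat s_1$ proves the claim with

$$
W_1=\iota_n^{-1/2}\Big\{d_n'\Sigma^{-1}R_{n-m}\beta+(d_n'\Sigma^{-1}d_n)^{1/2}(1-\beta'\Gamma\beta)^{1/2}G\Big\}.
$$

For candidates with $\hat d=0$, we have $\hat s_1S=0$ and $\|d_n\|=\|d_n-\hat d\|\approx0$. The claim holds for these as well. $\square$

## C Verification for GARCH-type Models

**Proof of Proposition 1.** Write $y_t=\sigma_t^\delta$, with the same arguments and accents as $\sigma_t$. Solving (2.2) gives

$$
y_t(\theta)=c_0(\theta)+\sum_{j\ge1}\big\{c_j^+(\theta)(\epsilon_{t-j}^+)^\delta+c_j^-(\theta)(\epsilon_{t-j}^-)^\delta\big\}. \tag{C.1}
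$$

Here $c_0=(1-\sum_jb_j)^{-1}\ge1$, and $c_j^\pm$ is the $j$-th power series coefficient of $\sum_ia_i^\pm u^i/(1-\sum_jb_ju^j)$. Each $c_j^\pm$ is a polynomial in $\theta$ of degree at most $j$ with nonnegative coefficients.

By compactness and Cauchy's estimate, $c_j^\pm$ and its first three derivatives are bounded by $C\rho^j$ on $\Theta$, for some $\rho<1$. So $y_t(\theta)$ and these derivatives are bounded by

$$
M_t=C\Big(1+\sum_{j\ge1}\rho^{j/2}|\epsilon_{t-j}|^\delta\Big).
$$

The sequence $M_t$ is stationary and has a finite moment of some positive order. In particular $\max_{t\le n+1}M_t=O_p(n^C)$.

*Step 1: Assumption 4(i).* The difference $y_t(\theta)-\tilde y_t(\theta)$ and its gradient are bounded by $C\rho^tM_1$. Since $\tilde y_t\ge1$, this settles the second and third terms.

For the first term, put $w_t=y_t(\tau)-\tilde y_t(\theta)\ge0$ and $\bar p=\max(p,q)$. For $t>\bar p$ we have $w_t=\sum_jb_jw_{t-j}$. Enlarging $\rho$ if necessary, we get $w_t\le C\rho^tW$, where $W=\max_{t\le\bar p}w_t$. As $m$ is of order $n^{2/3}$, it suffices to show that $W\le e^{\sqrt n}$ on $\mathcal T_n$ with probability tending to one.

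Suppose that $W>e^{\sqrt n}$, and let the maximum be attained at $t_*\le\bar p$. For large $n$ we have $t_*\le\nu$. For $\sqrt n\le t\le n$, with probability tending to one,

$$
y_t(\tau)/y_{t_*}(\tau)\le M_te^{-\sqrt n}+C\rho^t\le e^{-c\sqrt n}.
$$

For such $t$, the inequality $|\eta_t(\tau)|\le|\eta_{t_*}(\tau)|$ implies

$$
|\eta_t|^\delta\le|\epsilon_t|^\delta\le e^{-c\sqrt n}\max_{i\le\bar p}|\epsilon_i|^\delta.
$$

This condition does not involve $\tau$. By Markov's inequality and $\mathbb E\big|\log|\eta_t|\big|<\infty$, only $O_p(\sqrt n)$ indices satisfy it. The count in 5(a) at $t_*$ is therefore $O_p(\sqrt n)$, whereas the threshold is of order $n/\log^2n$. So $\tau\notin\mathcal T_n$.

*Step 2: restarting the recursion.* Fix a time $t_0$ and a length $L$. Let $(\theta,0)$ generate returns $\epsilon_i^\circ$ from the residuals $\eta_{t_0+i}(\tau)$, $i\le L$. Let $y_i^\circ$ and $D_i^\circ$ be the corresponding powered volatilities and gradients.

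We claim that, outside an event of probability $O(L^{-c})$,

$$
\max_{L/2<i\le L+1}\big\|D_i^\circ-D_{t_0+i}(\theta)\big\|\le1/L \tag{C.2}
$$

for all $\tau$ such that $y_{t_0+i}(\tau)\le2M_{t_0+i}$ for $1\le i\le L$.

Put $r_i=1-y_i^\circ/y_{t_0+i}(\tau)$. The artificial returns have the same signs as the observed ones, and $|\epsilon_i^\circ|^\delta=(1-r_i)|\epsilon_{t_0+i}|^\delta$. Induction in (C.1) shows that $0\le r_i\le1$.

For $i>\bar p$, the sequences $y_i^\circ$ and $y_{t_0+i}(\tau)$ satisfy the same recursion $y_i=1+\sum_{l\le\bar p}A_{il}y_{i-l}$. Its coefficients $A_{il}\ge0$ depend only on $\theta$ and the residuals. Subtracting gives

$$
r_i\le\big(1-1/y_{t_0+i}(\tau)\big)\max_{l\le\bar p}r_{i-l}.
$$

So the maximum of $\bar p$ consecutive values of $r_i$ never increases. It contracts by the factor $1-L^{-1/2}$ over each block of $\bar p$ consecutive times on which $2M_{t_0+i}\le\sqrt L$.

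A given block fails this condition with probability $O(L^{-c})$. By Markov's inequality, outside an event of probability $O(L^{-c})$ at least half of the disjoint blocks in $(\bar p,L/4]$ satisfy it. Then $r_i\le e^{-c\sqrt L}$ for all $i>L/4$.

For $i>L/2$, split the series (C.1) at $j=L/4$. This shows that $y_{t_0+i}(\theta)-y_i^\circ$ is bounded by $Ce^{-c\sqrt L}M_{t_0+i}$. The same bound holds for the difference of the gradients, taken with the returns held fixed. Hence

$$
\|D_i^\circ-D_{t_0+i}(\theta)\|\le Ce^{-c\sqrt L}M_{t_0+i}^2.
$$

Markov's inequality and a union bound give (C.2). With $t_0=n-m$ and $L=m$, Step 1 and (C.2) yield Assumption 4(ii).

*Step 3: Assumption 6.* If $\mathbb E|\epsilon_t|^{4\delta}<\infty$, take $U_t=CM_t$.

Suppose instead that all coordinates of $\theta_0$ are positive. Near $\theta_0$, the first three derivatives of $c_j^\pm$ are then bounded by $Cj^3c_j^\pm$. So the first three derivatives of $y_t(\theta)$, divided by $y_t(\theta)$, are bounded by

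$$
C+C\sum_{j\ge1}j^3\min\big(1,\,C\rho^j|\epsilon_{t-j}|^\delta\big).
$$

As in Francq and Zakoïan (2004), we use $\min(1,y)\le y^{s_1}$ with a small $s_1>0$. Minkowski's inequality then shows that this bound has a finite fourth moment. A multiple of it serves as $U_t$.

Finally, apply (C.2) with $\tau=\tau_0$ and $t=t_0+L+1$. The vector $D^\circ=D_{L+1}^\circ$ is then a function of $\eta_{t-1},\dots,\eta_{t-L}$. Since $\mathbb E\|D_t\|^4<\infty$, we have for $b\ge2$

$$
\mathbb E\big\|D_t-D^\circ\mathbf 1_{\{\|D^\circ\|\le b\}}\big\|^2\le L^{-2}+Cb^{-2}+Cb^2L^{-c}.
$$

Take for $b$ a small power of $L$. The conditional expectation is the best approximation in $L^2$, so the last condition of Assumption 6 follows. $\square$
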